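\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{{\textbf{\upshape #1}}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\Lk}{\alg{\L}}
\newcommand{\f}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\app}{\approx}
\newcommand{\sse}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\tin}{\operatorname{in}}
\newcommand{\tout}{\operatorname{out}}

\begin{document}
\title{Projectivity in arbitrary varieties of (bounded) hoops}
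\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the finitely generated projective algebras in every variety of hoops and of bounded hoops, hence in every variety of basic hoops and of BL-algebras. Using ordinal sums, we attach finitely many rational polyhedra to a finite presentation, and we read projectivity off their geometry. As a consequence we determine all the varieties of hoops in which every finitely presented algebra is projective: they are those that omit the Wajsberg chain $\Lk_p^\infty$ for every prime $p$. For the implicational subreducts of hoops no hypothesis is needed: every finitely presented HBCK-algebra is projective. We also settle the same question for divisible and for locally finite varieties of commutative integral residuated lattices. Finally, we show that hoops and basic hoops have nullary unification type.
\end{abstract}

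\section{Introduction}

Hoops are the residuated commutative monoids that are ordered by divisibility. They include Brouwerian semilattices and negative cones of abelian $\ell$-groups, while bounded hoops include MV-algebras and BL-algebras. We ask which finitely generated algebras are projective in a given variety of (bounded) hoops. By the work of Ghilardi \cite{Gh97} this is also a logical question, since a finitely presented algebra is projective exactly when the formula presenting it has a projective unifier.

Our starting point is the theorem of Aglian\`o and Ugolini \cite{AU} that in a \emph{locally finite} variety of hoops all finitely presented algebras are projective. They prove the same for HBCK-algebras and, for algebras that map onto $\alg 2$, for bounded hoops; unifiers for $k$-potent hoops and BL-algebras had been given by Dzik \cite{Dzik}. Beyond local finiteness the property has been established for particular varieties: cancellative hoops \cite{Beynon,AU}, product algebras and the variety generated by perfect MV-algebras \cite{AUrot}, and the zero-free subreducts of the last two \cite{GMU}. It fails for Wajsberg hoops, whose finitely generated projective algebras were described by Ugolini \cite{Ugolini}, building on the description of projective MV-algebras by Cabrer and Mundici \cite{CM,Cabrer}. Aglian\`o \cite{Agliano} determined the primitive varieties of Wajsberg hoops, and Cintula and Metcalfe \cite{CiMe} studied structural completeness for fragments of fuzzy logics.

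Our main result, Theorem \ref{main}, characterizes the finitely generated projective algebras in \emph{every} variety of hoops or bounded hoops. From it we obtain the exact range of the theorem of Aglian\`o and Ugolini. All finitely presented algebras in a variety $\vv V$ of hoops are projective if and only if $\vv V$ contains none of the chains $\Lk_p^\infty$ with $p$ prime. This happens if and only if $\vv V$ satisfies one of an explicit sequence of two-variable identities, and if and only if $\vv V$ is primitive (Theorem \ref{class}). The bounded version is Theorem \ref{classb}. For HBCK-algebras local finiteness can simply be deleted (Theorem \ref{hbck}). We have not seen the paper \cite{AM} on structural completeness in basic hoops and BL-algebras; for basic hoops, our statement on primitivity may overlap with it.

The proof has two parts. In Section \ref{sec:w} we localize Cabrer's theorem, so that it covers all varieties of Wajsberg hoops and MV-algebras. In Section \ref{sec:main} we split a term into finitely many Wajsberg terms and glue their projective unifiers together. The splitting is close in spirit to the description of free BL-algebras by Aguzzoli and Bova \cite{AB}. The last step of the gluing is Prucnal's substitution $x\mapsto\f\imp x$ \cite{Prucnal}, which for idempotent $\f$ is the map used in \cite{AU}. Section \ref{sec:class} contains the classifications. Section \ref{sec:rl} deals with residuated lattices and answers a question in \cite{AU} about non-prelinear varieties, and Section \ref{sec:unif} is about unification.

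\section{Preliminaries}

An algebra is \emph{projective} in a variety $\vv V$ if homomorphisms out of it lift along all surjections in $\vv V$; equivalently, if it is a retract of a free algebra. A finitely generated projective algebra is finitely presented, so we only need to look at finitely presented algebras. We write $\alg F_{\vv V}(n)$ for the free algebra on $x_1,\dots,x_n$.

\subsection{(Bounded) hoops}

A \emph{hoop} is an algebra $\langle A,\cdot,\imp,1\rangle$ such that $\langle A,\cdot,1\rangle$ is a commutative monoid and
\[
x\imp x\app 1,\qquad x(x\imp y)\app y(y\imp x),\qquad xy\imp z\app x\imp(y\imp z).
\]
It is ordered by $a\le b$ iff $a\imp b=1$. A \emph{bounded hoop} has a further constant $0$ for the least element. We put
\[
x\bi y=(x\imp y)(y\imp x),\qquad x\sqcup y=(x\imp y)\imp y .
\]
A hoop is \emph{Wajsberg} if $\sqcup$ is commutative, in which case $\sqcup$ is the join. Wajsberg hoops form the variety $\vv{WH}$, and we identify the bounded ones with MV-algebras. \emph{Basic hoops} and \emph{BL-algebras} are the subdirect products of totally ordered hoops and of totally ordered bounded hoops. We refer to \cite{BF} for the general theory.

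Hoops are congruence distributive, and their congruences correspond to \emph{filters}, the nonempty upsets closed under product. The filter generated by $a$ consists of the elements above some power of $a$. Hence every finitely presented algebra in $\vv V$ has the form $\alg F_{\vv V}(n)/\f$, the quotient by the filter generated by a single term $\f$. A tuple of terms $t=(t_1,\dots,t_n)$ is a \emph{projective unifier} for $\f$ in a class $\vv K$ if, for some $N$,
\[
\vv K\vDash \f(t)\app 1\qquad\text{and}\qquad \vv K\vDash \f^N\le t_i\bi x_i\quad(i=1,\dots,n).
\]
These conditions are identities, so they pass to the variety generated by $\vv K$ and to its subvarieties. For $\vv K=\vv V$ they say that $x_i\mapsto t_i$ induces a section of the quotient map. This gives the following.

\begin{lemma}[\cite{Gh97}]
$\alg F_{\vv V}(n)/\f$ is projective in $\vv V$ if and only if $\f$ has a projective unifier in $\vv V$.
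\end{lemma}

\subsection{Ordinal sums}

Let $\alg B,\alg S$ be hoops with $B\cap S=\{1\}$. The \emph{ordinal sum} $\alg B\oplus\alg S$ is the hoop on $B\cup S$ that extends both and has
\[
bs=b,\qquad s\imp b=b,\qquad b\imp s=1\qquad(b\in B\setminus\{1\},\ s\in S).
\]
The set $S$ is a filter, and the quotient is $\alg B$. In the bounded signature we use this notation in two cases: either $\alg B$ is a nontrivial bounded hoop and $\alg S$ is regarded as a hoop, or $\alg B$ is trivial and $\alg S$ is a bounded hoop.

Blok and Ferreirim \cite{BF} proved that every subdirectly irreducible hoop is an ordinal sum $\alg B\oplus\alg S$, where $\alg S$ is a nontrivial totally ordered Wajsberg hoop (a \emph{Wajsberg chain}) and $\alg B$ may be trivial. We will mostly use this in the following form.

\begin{lemma}\label{top}
If $\psi\app 1$ fails in a variety $\vv V$ of (bounded) hoops, then there are $\alg B\oplus\alg S\in\vv V$, with $\alg S$ a Wajsberg chain, and a tuple $a$ such that $\psi(a)\in S\setminus\{1\}$.
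\end{lemma}
\begin{proof}
Factor the free algebra by a filter that is maximal among those omitting $\psi$. The quotient is subdirectly irreducible, and the image of $\psi$ lies in all its nontrivial filters, in particular in $S$.
\end{proof}

\subsection{Wajsberg chains and rational polyhedra}

For a totally ordered abelian group $G$ and $u>0$, let $\Gamma(G,u)$ be the chain $[0,u]$ with $ab=\max(0,a+b-u)$ and $a\imp b=\min(u,u-a+b)$. Ordering $\Z\times\Z$ lexicographically, we consider, as hoops or as MV-algebras,
\[
[0,1]=\Gamma(\R,1),\qquad \Lk_d=\{0,\tfrac1d,\dots,1\}\le[0,1],\qquad \Lk_d^\infty=\Gamma(\Z\times\Z,(d,0)).
\]
We write $\alg 2$ for $\Lk_1$, and $\alg C_\omega$ for the subhoop $\{(1,z):z\le0\}$ of $\Lk_1^\infty$. All these chains are subdirectly irreducible, and $\Lk_d^\infty$ embeds in $\Lk_e^\infty$ when $d$ divides $e$.

A \emph{rational polytope} is the convex hull of finitely many rational points, and a \emph{rational polyhedron} is a finite union of such polytopes. A \emph{$\Z$-map} between cubes is a continuous map with finitely many affine pieces, all with integer coefficients. We write $\one$ for the vertex $(1,\dots,1)$.

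\begin{theorem}[\cite{CDM,Komori} for MV-algebras, \cite{AP} for hoops]\label{komori}\
\begin{enumerate}
\item $[0,1]$ generates the varieties of MV-algebras and of Wajsberg hoops. Its term functions are the $\Z$-maps $f\colon[0,1]^k\to[0,1]$ in the first case, and those with $f(\one)=1$ in the second.
\item Every proper subvariety is generated by finitely many of the chains $\Lk_d$, $\Lk_d^\infty$ and, for hoops, $\alg C_\omega$.
\end{enumerate}
\end{theorem}

We identify a term with its function on the cube. Its \emph{one-set} $f^{-1}(1)$ is a rational polyhedron. Neighbourhoods are taken in the cube unless we say otherwise. The next facts are standard.

\begin{lemma}\label{germs}
\begin{enumerate}
\item An identity in $k$ variables holds in $\Lk_d^\infty$ if and only if it holds in $[0,1]$ on a neighbourhood of each point of $(\Lk_d)^k$. It holds in $\alg C_\omega$ if and only if it holds on a neighbourhood of $\one$.
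\item If $D$ is a rational polyhedron and the term $g$ equals $1$ at all points of $D$ where the term $f$ does, then $f^N\le g$ on $D$ for some $N$.
\item Given finitely many distinct rational points $v$ and a $\Z$-map $r^v$ into $[0,1]^k$ for each of them, there is a $\Z$-map that agrees with $r^v$ near $v$, for every $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, a finite computation in $\Lk_d^\infty$ at the tuple $((a_i,z_i))_i$ is mirrored in $[0,1]$ at the point $a/d+\varepsilon z$, for all small $\varepsilon>0$. Two $\Z$-maps that agree on initial segments of all rational rays from a point into the cube agree near that point. For 2, triangulate $D$ so that $f,g$ are affine on each simplex, and choose $N$ with $1-g\le N(1-f)$ at the vertices. For 3, a minimum of truncated integer affine functions gives a $\Z$-map $h_v$ that is $1$ near $v$ and $0$ near the other points. Take $\max_v\min(r^v_i,h_v)$ as the $i$-th coordinate.
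\end{proof}

\begin{theorem}[Cabrer \cite{Cabrer}]\label{cabrer}
Let $P\sse[0,1]^k$ be a contractible rational polyhedron containing a vertex of the cube. Suppose that for every rational $v\in P$ there are $w\in\Z^k$ and $\varepsilon>0$ such that $P$ contains the segment from $v$ to $v+\varepsilon(w-v)$. Then there is a $\Z$-map from $[0,1]^k$ onto $P$ that fixes $P$ pointwise.
\end{theorem}

Following Je\v{r}\'abek \cite{Jerabek}, a rational polytope is \emph{anchored} if its affine hull contains an integer point. We say that a rational polyhedron $P$ is \emph{anchored at} $v\in P$ if $v$ has a neighbourhood in $P$ that is a finite union of anchored polytopes. This always holds if $v$ is an integer point, and at an isolated point of $P$ it holds only in that case.

If $P$ is anchored at $v$, then the segment condition of Theorem \ref{cabrer} holds at $v$. Indeed, $v$ lies in an anchored polytope $K\sse P$. The integer points of the affine hull of $K$ form a lattice of full rank in it, so one of them lies in the cone $v+\R_{\ge0}(K-v)$.

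\section{Varieties of Wajsberg hoops and MV-algebras}\label{sec:w}

A proper subvariety only sees a polyhedron near finitely many points, so we need a local form of Theorem \ref{cabrer}.

\begin{lemma}\label{local}
A rational polyhedron $P\sse[0,1]^k$ is anchored at a rational point $v\in P$ if and only if there are a $\Z$-map $r\colon[0,1]^k\to[0,1]^k$ and a neighbourhood $U$ of $v$ such that $r(U)\sse P$ and $r$ fixes $P\cap U$ pointwise.
\end{lemma}
\begin{proof}
Given $r$ and $U$, choose finitely many $k$-dimensional rational simplexes $K_j\sse U$ that cover a neighbourhood of $v$, such that $r$ agrees on $K_j$ with an integer affine map $L_j$. Each $r(K_j)$ is a rational polytope in $P$ whose affine hull contains $L_j(0)$. Their union contains $P\cap\bigcup_jK_j$, so $P$ is anchored at $v$.

Conversely, let $K$ be a neighbourhood of $v$ in $P$ that is a finite union of anchored polytopes. We may assume that all of them contain $v$. If $K=\{v\}$, then $v$ is an integer point and the constant map works. Otherwise pick a rational $u\in K\setminus\{v\}$, and let $Q\sse[0,1]^{k+1}$ be the union of $K\times\{0\}$ and the segment from $(u,0)$ to $\one$. Since $K$ is star-shaped, $Q$ is contractible. It also contains a vertex and is a finite union of anchored polytopes. Theorem \ref{cabrer} gives a $\Z$-map $\eta$ retracting $[0,1]^{k+1}$ onto $Q$. As $K\times\{0\}$ is a neighbourhood of $(v,0)$ in $Q$, we have $\eta(x,0)\in K\times\{0\}$ for $x$ near $v$. Let $r(x)$ consist of the first $k$ coordinates of $\eta(x,0)$.
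\end{proof}

\begin{proposition}\label{wajsberg}
Let $\vv W$ be a variety of Wajsberg hoops or a nontrivial variety of MV-algebras, and let $\chi$ be a term with one-set $P\sse[0,1]^k$. Then $\chi$ has a projective unifier in $\vv W$ if and only if $P$ contains a vertex of the cube (which is automatic for hoops) and:
\begin{enumerate}
\item[(a)] if $[0,1]\in\vv W$, then $P$ is contractible;
\item[(b)] if $\Lk_d^\infty\in\vv W$, then $P$ is anchored at each of its points with coordinates in $\Lk_d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r$ be a projective unifier, seen as a $\Z$-map. For MV-algebras we have $\alg 2\in\vv W$, so the vertex $r(\one)$ is in $P$. If $[0,1]\in\vv W$, then $r$ retracts the cube onto $P$, which gives (a). Lemmas \ref{germs}(1) and \ref{local} give (b).

For the converse, fix a vertex $z\in P$, with $z=\one$ in the case of hoops. We construct a $\Z$-map $r$ and a rational polyhedron $D$ containing $z$ such that
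\begin{enumerate}
\item[(i)] $r(D)\sse P$, and $r$ fixes $P\cap D$ pointwise;
\item[(ii)] every identity in $k$ variables that holds on $D$ holds in $\vv W$.
\end{enumerate}
This suffices. Since $r(z)=z$, the map $r$ is a tuple of terms. On $D$ we have $\chi(r)=1$ and, by Lemma \ref{germs}(2), $\chi^N\le r_i\bi x_i$ for some $N$.

If $[0,1]\in\vv W$, then $\vv W$ contains every $\Lk_d^\infty$, so $P$ is anchored at all its rational points. Let $D$ be the whole cube, and take $r$ from Theorem \ref{cabrer}.

Otherwise fix a finite set of generators for $\vv W$ as in Theorem \ref{komori}(2). Let $X$ consist of the points of $(\Lk_d)^k$ for each generator $\Lk_d^\infty$, and of $\one$ if $\alg C_\omega$ is a generator. Let $Y$ consist of $X$, of $z$, and of the points of $(\Lk_d)^k$ for each generator $\Lk_d$. By (b), $P$ is anchored at each point of $P\cap X$. For $v\in Y$ let $r^v$ be the constant $z$ if $v\notin P$, the map of Lemma \ref{local} if $v\in P\cap X$, and the identity otherwise. Glue these maps into $r$ by Lemma \ref{germs}(3). Let $D$ be the union of $Y$ and of small closed rational boxes that are neighbourhoods of the points of $X$. Then (i) holds if the boxes are small enough, and (ii) holds by Lemma \ref{germs}(1).
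\end{proof}

\section{Projectivity in (bounded) hoops}\label{sec:main}

In this section $\vv V$ is a variety of hoops or a nontrivial variety of bounded hoops, and $\f(x_1,\dots,x_n)$ is a term.

For a (bounded) hoop $\alg B$ and $b\in B^n$, let $I(b)=\{i:b_i=1\}$. Given $s\in S^{I(b)}$, let $b[s]$ be the tuple of $\alg B\oplus\alg S$ obtained from $b$ by replacing $b_i$ with $s_i$ for $i\in I(b)$. Every $n$-tuple of $\alg B\oplus\alg S$ has this form. To each term $\psi$ with $\psi(b)=1$ we associate a term $\psi_b$ in the variables $x_i$, $i\in I(b)$. We put $\psi_b=\psi$ for variables and constants, and
\[
(\alpha\beta)_b=\alpha_b\beta_b,\qquad
(\alpha\imp\beta)_b=\begin{cases}\alpha_b\imp\beta_b&\text{if }\alpha(b)=1,\\ 1&\text{otherwise.}\end{cases}
\]
The constant $0$ can occur in $\psi_b$ only if $\alg B$ is trivial. By induction on $\psi$,
\begin{equation}\label{eval}
\psi(b[s])=\begin{cases}\psi_b(s)\in S&\text{if }\psi(b)=1,\\ \psi(b)\in B\setminus\{1\}&\text{otherwise.}\end{cases}
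\end{equation}
If $\f(b)=1$, the \emph{fibre} of $\f$ over $b$ is the one-set of $\f_b$, that is, the rational polyhedron
\[
P_b=\{s\in[0,1]^{I(b)}:\ \f(b[s])=1\text{ in }\alg B\oplus[0,1]\}.
\]
When $\alg B$ is trivial, this is the usual one-set of $\f$.

Let $\Psi$ consist of $x_1,\dots,x_n$, the subterms of $\f$ and, in the bounded case, $0$. The \emph{type} of $b$ is the set $\{\psi\in\Psi:\psi(b)=1\}$. Let $T$ be the finite set of types of tuples $b$ from members of $\vv V$ with $\f(b)=1$. Both $I(b)$ and $\f_b$ depend only on the type $\tau$ of $b$, and we write $\f_\tau$ for $\f_b$. In particular there are only finitely many fibres.

For $\tau\in T$, let $\vv K_\tau$ be the class of Wajsberg chains $\alg S$ such that $\alg B\oplus\alg S\in\vv V$ for some $\alg B$ having a tuple of type $\tau$. Its members are regarded as MV-algebras if $0\in\tau$, and as hoops otherwise.

We first show that types can be told apart by terms. A term is \emph{implicational} if it does not use $\cdot$ or $0$.

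\begin{lemma}\label{selector}
For each $\tau\in T$ there is a term $\sel_\tau(z)$, in the variables $z,x_1,\dots,x_n$, such that:
\begin{enumerate}
\item $z\le\sel_\tau(z)$ holds in every (bounded) hoop;
\item if $\alg S$ is a Wajsberg chain, $z\in S$, and the $x_i$ are evaluated at $b[s]$ in $\alg B\oplus\alg S$, then $\sel_\tau(z)$ equals $z$ when $b$ has type $\tau$, and $1$ otherwise.
\end{enumerate}
If all members of $\Psi$ are implicational, so is $\sel_\tau$.
\end{lemma}
\begin{proof}
Consider the implicational terms
\[
\tout(y,z)=(y\imp z)\imp\bigl((z\sqcup y)\imp z\bigr),\qquad \tin(y,z)=\tout(y,z)\imp z .
\]
Both are above $z$ in every hoop. Let $z\in S$. If $y\in S$, then $(y\imp z)(y\vee z)=z$, so $\tout(y,z)=1$ and $\tin(y,z)=z$. If $y\in B\setminus\{1\}$, then $y\imp z=z\sqcup y=1$, so $\tout(y,z)=z$ and $\tin(y,z)=1$.

Let $\sel_\tau$ be the composition, in any order, of the maps $\tin(\psi,-)$ for $\psi\in\tau$ and $\tout(\psi,-)$ for $\psi\in\Psi\setminus\tau$. By \eqref{eval}, the map belonging to $\psi$ is the identity on $S$ if $\tau$ and the type of $b$ agree about $\psi$. Otherwise it is constantly $1$ on $S$.
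\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{glue}
Suppose that $\f_\tau$ has a projective unifier $r^\tau$ in $\vv K_\tau$ for each $\tau\in T$. Then $\f$ has a projective unifier in $\vv V$.

If moreover the signature is that of hoops, $\f$ and all the $r_i^\tau$ are implicational, and $\vv K_\tau\vDash x_i\le r_i^\tau$, then this unifier can be chosen implicational.
\end{lemma}
\begin{proof}
Choose one exponent $N$ that works for all the $r^\tau$. For a term $\alpha$ put $\alpha^*=(\f^N\imp\alpha)\imp\alpha$. Then $\f^N\le\alpha^*$ always holds, and $\alpha^*=\alpha$ wherever $\f^N\le\alpha$. With products ranging over the $\tau\in T$ that contain $x_i$, define
\[
u_i=\prod_\tau\sel_\tau\bigl((r_i^\tau\imp x_i)^*\bigr),\qquad
v_i=\prod_\tau\sel_\tau\bigl((x_i\imp r_i^\tau)^*\bigr),
\]
\[
q_i=v_i\cdot(u_i\imp x_i),\qquad t_i=q_i(\f\imp x_1,\dots,\f\imp x_n).
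\]
By Lemma \ref{selector}(1), $u_i$ and $v_i$ lie in the filter generated by $\f$. Modulo this filter we therefore have $t_i\equiv q_i\equiv x_i$. It remains to prove that $\vv V\vDash\f(t)\app1$.

\medskip\noindent\emph{Claim. Let $\alg B\oplus\alg S\in\vv V$, with $\alg S$ a Wajsberg chain. If $\f(a)\in S$, then $\f(q(a))=1$.}
\medskip

Write $a=b[s]$. Then $\f(b)=1$, so $b$ has a type $\tau\in T$, and $\alg S\in\vv K_\tau$. Every $\alpha^*(a)$ is above $\f(a)^N$, hence in $S$. By Lemma \ref{selector}(2), all factors of $u_i(a)$ and $v_i(a)$ that belong to types other than $\tau$ equal $1$. So if $x_i\notin\tau$, then $q_i(a)=a_i$. If $x_i\in\tau$, put $c=r_i^\tau(s)$. Since $\f(a)^N=\f_\tau(s)^N\le c\bi s_i$, we get $u_i(a)=c\imp s_i$ and $v_i(a)=s_i\imp c$. Hence
\[
q_i(a)=(s_i\imp c)\bigl((c\imp s_i)\imp s_i\bigr)=(s_i\imp c)(s_i\vee c)=c .
\]
Thus $q(a)=b[r^\tau(s)]$, and \eqref{eval} gives $\f(q(a))=\f_\tau(r^\tau(s))=1$. This proves the Claim.

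\medskip
Suppose now that $\f(t)\app1$ fails in $\vv V$. By Lemma \ref{top} there are $\alg B\oplus\alg S\in\vv V$, with $\alg S$ a Wajsberg chain, and a tuple $a$ with $\f(t(a))\in S\setminus\{1\}$. Put $a_i'=\f(a)\imp a_i$, so that $t(a)=q(a')$.

If $\f(a)\in S$, then $a'$ is congruent to $a$ modulo the filter $S$. So $\f(a')\in S$, and the Claim gives $\f(t(a))=1$. If $\f(a)\in B\setminus\{1\}$, then every $a_i'$ lies in the subalgebra $\alg B$, and so does $\f(q(a'))$. Both cases contradict $\f(t(a))\in S\setminus\{1\}$.

Under the additional hypotheses $v_i(a)=1$ in the proof of the Claim, so we may take $q_i=u_i\imp x_i$. Products then occur only as antecedents of implications, and $xy\imp z\app x\imp(y\imp z)$ removes them.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\vv V$ be a variety of hoops or a nontrivial variety of bounded hoops, and let $\alg A=\alg F_{\vv V}(n)/\f$. Then $\alg A$ is projective in $\vv V$ if and only if, in the bounded case, it has a homomorphism onto $\alg 2$, and for all $\alg B\in\vv V$ and $b\in B^n$ with $\f(b)=1$:
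\begin{enumerate}
\item[(a)] if $\alg B\oplus[0,1]\in\vv V$, then $P_b$ is contractible;
\item[(b)] if $\alg B\oplus\Lk_d^\infty\in\vv V$, then $P_b$ is anchored at each of its points with coordinates in $\Lk_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alg A$ be projective, and let $t$ be a projective unifier for $\f$. In the bounded case $\alg A$ embeds in a free algebra, so it maps onto $\alg 2$. Suppose that $\f(b)=1$ and $\alg B\oplus\alg S\in\vv V$, where $\alg S$ is $[0,1]$ or $\Lk_d^\infty$. Then $t(b)=b$, so by \eqref{eval} we have $t(b[s])=b[r(s)]$, where $r_i=(t_i)_b$ for $i\in I(b)$. Evaluating the identities for $t$ at the tuples $b[s]$, we see that $r$ is a projective unifier for $\f_b$ in $\alg S$. Proposition \ref{wajsberg}, applied to the variety generated by $\alg S$, gives (a) and (b).

Conversely, assume the conditions and fix $\tau\in T$. The class $\vv K_\tau$ is closed under subalgebras and homomorphic images, because these induce subalgebras and homomorphic images of $\alg B\oplus\alg S$. It is also closed under ultraproducts. Indeed, an ultraproduct of sums $\alg B_j\oplus\alg S_j$ is the ordinal sum of the ultraproducts of the summands, and tuples of type $\tau$ in the $\alg B_j$ give a tuple of type $\tau$ in their ultraproduct.

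Let $\vv W$ be the variety generated by $\vv K_\tau$. By J\'onsson's Lemma, $\vv W$ contains $[0,1]$ or $\Lk_d^\infty$ only if $\vv K_\tau$ does. So (a) and (b) imply conditions (a) and (b) of Proposition \ref{wajsberg} for $\f_\tau$ and $\vv W$. If $0\in\tau$, then $\f_\tau=\f$ and $\alg 2\in\vv W$, and the homomorphism onto $\alg 2$ provides a vertex in the one-set. Hence every $\f_\tau$ has a projective unifier in $\vv K_\tau$, and Lemma \ref{glue} applies.
\end{proof}

The sums in (a) and (b) are subdirectly irreducible, so they are basic exactly when $\alg B$ is totally ordered. For the largest varieties we therefore get the following.

\begin{corollary}
A term presents a projective algebra in the variety of all hoops if and only if each of its fibres is contractible and anchored at all its rational points. The same holds for basic hoops, using only fibres over tuples from totally ordered hoops. For bounded hoops and BL-algebras one must add the existence of a homomorphism onto $\alg 2$.
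\end{corollary}

The usual one-set alone does not decide projectivity.

\begin{example}
Let $\f=(y\sqcup x)(x\imp y)(y\imp y^2)$. Its fibres are $[0,1]\times\{1\}$ over $(1,1)$, the set $\{0,1\}$ over $(c,1)$ with $c\ne1$, and a point in the remaining cases. So in $\vv{WH}$ it presents the free algebra on one generator, but in hoops and in basic hoops it presents an algebra that is not projective.
\end{example}

For finite algebras the criterion can be stated without polyhedra.

\begin{corollary}
A finite algebra $\alg A$ in a variety $\vv V$ of hoops is projective in $\vv V$ if and only if, for every homomorphic image of $\alg A$ of the form $\alg B\oplus\Lk_d$, we have $\alg B\oplus[0,1]\notin\vv V$ and, when $d\ge2$, $\alg B\oplus\Lk_d^\infty\notin\vv V$.
\end{corollary}
\begin{proof}
Let $\f$ present $\alg A$ in the variety of all hoops. In Theorem \ref{main} we may assume that $b$ generates $\alg B$. The points of $P_b$ correspond to homomorphisms $\alg A\to\alg B\oplus[0,1]$, and the finite nontrivial subhoops of $[0,1]$ are the $\Lk_d$. So $P_b$ is a finite set of rational points containing $\one$. A point $s\neq\one$ with least common denominator $d$ gives a homomorphism onto $\alg B\oplus\Lk_d$, and all such homomorphisms arise in this way. Finally, a finite set is contractible only if it is a singleton, and it is anchored exactly at its integer points.
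\end{proof}

\section{When all finitely presented algebras are projective}\label{sec:class}

\subsection{Hoops and bounded hoops}

We put $2y=(y\imp y^2)\imp y$, which is $\min(1,y+y)$ on $[0,1]$, and $x\mathbin{\triangledown}y=(x\sqcup y)\sqcup(y\sqcup x)$. For $m\ge1$ consider the identity
\begin{equation}
(x^m\imp x^{m+1})\mathbin{\triangledown}\bigl((2y)^2\imp2(y^2)\bigr)\app1.\tag{E$_m$}
\end{equation}
In a Wajsberg chain $\triangledown$ is the join. In any sum $\alg B\oplus\alg S$, for $c\in B$ and $c'\in S$ we have $c'\sqcup c=1$, and so $c\mathbin{\triangledown}c'=c'\mathbin{\triangledown}c=1$. Hence $\alg B\oplus\alg S$ satisfies (E$_m$) whenever one variable is evaluated in $B$ and the other in $S$. In particular (E$_m$) is preserved by ordinal sums.

\begin{lemma}\label{identity}
A variety $\vv V$ of hoops satisfies some \textup{(E$_m$)} if and only if it contains no $\Lk_p^\infty$ with $p$ prime. A variety of bounded hoops does so if and only if it contains no $\Lk_p^\infty$ and no $\alg 2\oplus\Lk_p^\infty$ with $p$ prime. Moreover, \textup{(E$_m$)} fails in $[0,1]$ and in every $\Lk_d^\infty$ with $d\ge2$.
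\end{lemma}
\begin{proof}
On $[0,1]$ the terms $(2y)^2$ and $2(y^2)$ are the truncations of $4y-1$ and $4y-2$. So $(2y)^2\imp2(y^2)$ differs from $1$ exactly for $\frac14<y<\frac34$. Thus (E$_m$) holds in $\Lk_1^\infty$ and $\alg C_\omega$, by Lemma \ref{germs}(1). It holds in $\Lk_d$ for $d\le m$, where $x^m=x^{m+1}$. For $d\ge2$ it fails in $\Lk_d^\infty$ at $x=(d,-1)$ and $y=(\lfloor d/2\rfloor,0)$, and hence it fails in $[0,1]$. This proves the last assertion and the ``only if'' parts.

Now suppose that $\vv V$ omits the listed algebras. In the case of hoops consider the variety $\vv V\cap\vv{WH}$. In the bounded case consider the variety of MV-algebras in $\vv V$ and the class $\{\alg S\in\vv{WH}:\alg 2\oplus\alg S\in\vv V\}$. The latter is a variety, because $\alg 2\oplus\prod\alg S_j$ embeds in $\prod(\alg 2\oplus\alg S_j)$. None of these varieties contains an $\Lk_d^\infty$ with $d\ge2$, so by Theorem \ref{komori}(2) they all satisfy (E$_m$) for some $m$.

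If (E$_m$) failed in $\vv V$, by Lemma \ref{top} its left side would take a value in $S\setminus\{1\}$ in some $\alg B\oplus\alg S\in\vv V$, with $\alg S$ a Wajsberg chain. This is impossible for $x,y\in S$, as $\alg S$ belongs to one of the varieties above. It is impossible for $x,y\in B$, as the value is then in $B$. In the mixed case the value is $1$.
\end{proof}

The obstruction to projectivity is the chain $\Lk_{p,1}=\Gamma(\Z\times\Z,(p,1))$. It embeds in $\Lk_p^\infty$ by $(a,z)\mapsto(a,pz-a)$, and it maps onto $\Lk_p$ by $(a,z)\mapsto a/p$. However, $\Lk_p$ does not embed in it. An embedding of hoops would send $0$ to the only idempotent other than the top, so it would preserve $0$. The image $g$ of $1/p$ would then satisfy $pg=(p,1)$ in $\Z\times\Z$, which is impossible. Since the kernel of $\Lk_{p,1}\to\Lk_p$ is a copy of $\alg C_\omega$, this map is injective on finite subalgebras. Therefore
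\begin{equation}\label{obstruction}
\text{no finite subalgebra of $\Lk_{p,1}$ is mapped onto $\Lk_p$.}
\end{equation}
A variety is \emph{primitive} if all its subquasivarieties are varieties. In logical terms this is hereditary structural completeness.

\begin{theorem}\label{class}
For a variety $\vv V$ of hoops the following are equivalent:
\begin{enumerate}
\item every finitely presented algebra in $\vv V$ is projective in $\vv V$;
\item every finite algebra in $\vv V$ is projective in $\vv V$;
\item $\vv V$ is primitive;
\item $\Lk_p^\infty\notin\vv V$ for every prime $p$;
\item $\vv V$ satisfies \textup{(E$_m$)} for some $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 1 implies 2. That 1 implies 3 is a standard argument. Let $\vv Q\sse\vv V$ be a quasivariety generating the variety $\vv U$. Projective unifiers pass to $\vv U$, so each finitely presented algebra of $\vv U$ embeds in a free algebra of $\vv U$ and thus lies in $\vv Q$. Every member of $\vv U$ is a direct limit of finitely presented ones, so $\vv Q=\vv U$.

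If $\Lk_p^\infty\in\vv V$, then $\Lk_p$ is not projective, by \eqref{obstruction}. Moreover $\Lk_p$ is finite, simple and not embeddable in $\Lk_{p,1}$, so it is not in the quasivariety generated by $\Lk_{p,1}$. Thus each of 2 and 3 implies 4, and 4 implies 5 by Lemma \ref{identity}.

Finally assume 5. By Lemma \ref{identity}, condition (a) of Theorem \ref{main} is vacuous, and (b) only concerns $d=1$. Every rational polyhedron is anchored at its integer points, so 1 holds.
\end{proof}

\begin{theorem}\label{classb}
For a nontrivial variety $\vv V$ of bounded hoops, in particular of BL-algebras, the following are equivalent:
\begin{enumerate}
\item every finitely presented algebra in $\vv V$ that maps onto $\alg 2$ is projective in $\vv V$;
\item every finite algebra in $\vv V$ that maps onto $\alg 2$ is projective in $\vv V$;
\item $\vv V$ contains neither $\Lk_p^\infty$ nor $\alg 2\oplus\Lk_p^\infty$, for every prime $p$;
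\item $\vv V$ satisfies \textup{(E$_m$)} for some $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{obstruction}, the projection $\alg 2\times\Lk_p\to\Lk_p$ does not lift to $\Lk_{p,1}$, and $\alg 2\oplus\Lk_{p,1}\to\alg 2\oplus\Lk_p$ has no section. So 2 implies 3. The implications from 1 to 2, from 3 to 4 and from 4 to 1 are proved as before.
\end{proof}

A locally finite variety satisfies $x^m\app x^{m+1}$ for some $m$, and hence (E$_m$). So we recover the results of \cite{AU}. The identity also holds in the variety generated by all ordinal sums of copies of $\Lk_1,\dots,\Lk_m$, $\Lk_1^\infty$ and $\alg C_\omega$, which covers the varieties of hoops and BL-algebras from \cite{AUrot,GMU} mentioned in the introduction. It holds as well in hoops that are neither basic nor $k$-potent for any $k$, such as $(\alg C_\omega\times\alg C_\omega)\oplus\alg C_\omega$.

\subsection{HBCK-algebras}

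The $\{\imp,1\}$-subreducts of hoops form a variety, $\vv{HBCK}$ \cite{Ferreirim}. Without the product the obstruction disappears. The reason is that Beynon's retraction for $\ell$-groups \cite{Beynon} can be written with implication alone.

\begin{lemma}\label{implic}
Every implicational term $\chi(x_1,\dots,x_k)$ has an implicational projective unifier $r$ in $\vv{WH}$ such that $\vv{WH}\vDash x_i\le r_i$ for all $i$.
\end{lemma}
\begin{proof}
The change of coordinates $x\mapsto1-x$ turns $x\imp y$ into $y\monus x=\max(y-x,0)$. Call a function on the orthant $\R_{\ge0}^k$ \emph{implicational} if it is built from the coordinates and $0$ by $\monus$. Let $f$ be the implicational function corresponding to $\chi$.

Subdivide the orthant into a unimodular fan on whose cones $f$ is linear \cite[Theorem VI.8.5]{Ewald}. Let $\rho$ be linear on each cone, and for each primitive generator $v$ of a ray let $\rho(v)=v$ if $f(v)=0$ and $\rho(v)=0$ otherwise. Then $\rho$ is continuous, it maps each cone into itself, and by unimodularity its pieces have integer coefficients. Checking on the generators, we get for large $N$
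\[
f\circ\rho=0,\qquad 0\le\rho_i\le x_i,\qquad x_i-\rho_i\le Nf .
\]
These are the required identities in $[0,1]$, provided that each $\rho_i$ is implicational.

Let $\Sigma$ be the set of finite sums of implicational functions. On $\R_{\ge0}$ we have
\[
(a+b)\monus c=(a\monus c)+\bigl(b\monus(c\monus a)\bigr),\qquad a\monus(b+c)=(a\monus b)\monus c .
\]
By the first identity and induction on the number of summands, $g\monus c\in\Sigma$ whenever $g\in\Sigma$ and $c$ is implicational. By the second, $\Sigma$ is then closed under $\monus$. So $\Sigma-\Sigma$ is an $\ell$-group of functions that contains the coordinates, and its nonnegative members lie in $\Sigma$. It contains every continuous piecewise homogeneous linear function with integer coefficients, since such a function is a lattice combination of its pieces \cite{Beynon}. Hence $x_i-\rho_i=c_1+\dots+c_l$ with the $c_j$ implicational, and $\rho_i=(\cdots(x_i\monus c_1)\cdots)\monus c_l$.
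\end{proof}

\begin{theorem}\label{hbck}
In every subvariety $\vv U$ of $\vv{HBCK}$, including $\vv{HBCK}$ itself, every finitely presented algebra is projective. In particular $\vv{HBCK}$ is primitive.
\end{theorem}
\begin{proof}
An equation $\alpha\app\beta$ is equivalent to $\alpha\imp\beta\app1$ together with $\beta\imp\alpha\app1$. So a finitely presented algebra has the form $\alg A=\alg F/(\f_1,\dots,\f_l)$, where $\alg F=\alg F_{\vv U}(n)$ and the relations are $\f_j\app1$. We use induction on $l$.

Let $l=1$ and $\f=\f_1$. All the terms $\f_\tau$ are implicational. Lemmas \ref{implic} and \ref{glue} give an implicational projective unifier $t$ for $\f$ in the variety of all hoops. The identities
\[
\f(t)\app1,\qquad \f^N\imp(t_i\imp x_i)\app1,\qquad \f^N\imp(x_i\imp t_i)\app1
\]
can be written with $\imp$ alone, so they hold in $\vv U$. Hence $t$ induces a section of $\alg F\to\alg A$.

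For $l>1$, let $g\colon\alg F\to\alg F/(\f_1)$ be the quotient map and let $h$ be a section of it. The algebra $\alg A'=\alg F/(hg(\f_2),\dots,hg(\f_l))$ is projective by induction. The maps $h$ and $g$ induce homomorphisms $\alg A\to\alg A'\to\alg A$ whose composition is the identity, so $\alg A$ is projective. Primitivity follows as in Theorem \ref{class}.
\end{proof}

\section{Residuated lattices}\label{sec:rl}

We now add the join to the signature and consider commutative integral residuated lattices \cite{GJKO}. Their congruences are again given by filters, and projective unifiers are defined as before. Such a lattice is \emph{divisible} if its $\{\cdot,\imp,1\}$-reduct is a hoop, and \emph{prelinear} if it satisfies $(x\imp y)\vee(y\imp x)\app1$.

\begin{theorem}\label{div}
In a variety $\vv V$ of divisible commutative integral residuated lattices, every finitely presented algebra is projective if and only if $\vv V$ is prelinear and satisfies some \textup{(E$_m$)}. The same holds in the bounded case for the finitely presented algebras that map onto $\alg 2$.
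\end{theorem}
\begin{proof}
If $\vv V$ is prelinear, the join is definable and $\vv V$ is term equivalent to a variety of basic hoops or of BL-algebras. So Theorems \ref{class} and \ref{classb} apply.

Suppose that $\vv V$ is not prelinear. As in Lemma \ref{top}, some member of $\vv V$ has hoop reduct $\alg B\oplus\alg S$, with $\alg S$ a chain, and elements $c,c'$ such that $a=c\imp c'$ and $a'=c'\imp c$ have $a\vee a'\in S\setminus\{1\}$. Then $c,c'$ are incomparable, so they both lie in $B$, and $a,a'\in B\setminus\{1\}$.

Let $(t,t')$ be a projective unifier for $x\vee y$. Then $t(a,a')$ and $t'(a,a')$ are congruent to $a$ and $a'$ modulo $S$, so they are equal to them. This contradicts $t\vee t'\app1$. Thus the algebra presented by $x\vee y$, which maps onto $\alg 2$, is not projective.
\end{proof}

Aglian\`o and Ugolini \cite{AU} ask whether their theorem has an analogue in some non-prelinear variety of commutative integral residuated lattices. By Theorem \ref{div} such a variety cannot be divisible. Without divisibility, a standard pullback argument gives a criterion. Recall that the \emph{monolith} of a subdirectly irreducible algebra is its least nontrivial congruence.

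\begin{proposition}\label{finite}
Let $\vv V$ be a variety of commutative integral residuated lattices. Every finite algebra in $\vv V$ is projective in the class of finite members of $\vv V$ if and only if $\alg C\to\alg C/\mu$ has a section for every finite subdirectly irreducible $\alg C\in\vv V$ with monolith $\mu$. If $\vv V$ is locally finite, this holds if and only if all its finitely presented algebras are projective.
\end{proposition}
\begin{proof}
The condition is clearly necessary. Conversely, it suffices to split every surjection $\alg B\to\alg B/\theta$ with $\alg B$ finite, and by factoring it we may assume that $\theta$ is a minimal nontrivial congruence. Let $\pi$ be maximal among the congruences not containing $\theta$. Then $\alg B/\pi$ is subdirectly irreducible with monolith $(\theta\vee\pi)/\pi$. Since $\theta\wedge\pi$ is trivial and congruences permute, $\alg B$ is the pullback of $\alg B/\theta$ and $\alg B/\pi$ over $\alg B/(\theta\vee\pi)$. So a section of $\alg B/\pi\to\alg B/(\theta\vee\pi)$ pulls back to a section of $\alg B\to\alg B/\theta$. The last assertion holds because finitely generated free algebras are then finite.
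\end{proof}

\begin{example}
Let $\alg D$ be the lattice $0<a,b<c<1$, with $a,b$ incomparable, and with $xy=0$ whenever $x,y\ne1$. It is residuated, and $(a\imp b)\vee(b\imp a)=c$. Its nontrivial subalgebras are simple, so by J\'onsson's Lemma every subdirectly irreducible algebra in the variety it generates is simple. Since $\{1\}$ is a subalgebra, Proposition \ref{finite} applies, and the question in \cite{AU} has a positive answer. As $\alg D$ is quasi-primal, this example can also be approached through \cite{Quackenbush}.
\end{example}

\section{An application to unification}\label{sec:unif}

A \emph{unifier} for a term $\chi$ in $\vv V$ is a tuple of terms $t$ with $\vv V\vDash\chi(t)\app1$. It is \emph{more general} than its substitution instances modulo $\vv V$. The type of $\vv V$ is \emph{unitary} if every unifiable term has a most general unifier. It is \emph{nullary} if some term has no set of pairwise incomparable unifiers of which all its unifiers are instances. As in \cite{AU}, the type is \emph{strong unitary} if every unifiable finitely presented algebra is projective.

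Without the constant $0$ every algebra is unifiable, and with it the unifiable algebras of a nontrivial variety are those that map onto $\alg 2$. So Theorems \ref{class}, \ref{classb} and \ref{hbck} give the following.

\begin{corollary}
A variety of hoops or of bounded hoops has strong unitary type if and only if it satisfies some \textup{(E$_m$)}. Every variety of HBCK-algebras has strong unitary type.
\end{corollary}

At the other extreme, we can extend Ugolini's theorem \cite{Ugolini} that $\vv{WH}$ has nullary type. The first half of the proof uses the idea of filtering unification of Ghilardi and Sacchetti \cite{GS}.

\begin{theorem}
The unification type of a variety $\vv V$ of hoops is either unitary or nullary, and it is nullary if $\vv{WH}\sse\vv V$. In particular, hoops and basic hoops have nullary type.
\end{theorem}
\begin{proof}
A union of faces of a cube that all contain $\one$ is contractible and anchored everywhere. By Theorem \ref{main}, a term whose fibres are all of this kind has a projective unifier in $\vv V$. We apply this twice. We also use that in $\alg B\oplus\alg S$, for $c\in B\setminus\{1\}$ and $s\in S$, we have $s\sqcup c=1$ and $c\sqcup s=s$.

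Let $t(y)$ and $t'(z)$ be unifiers for $\chi$ in disjoint tuples of variables, and put $\f=\prod_{i,j}(y_i\sqcup z_j)(z_j\sqcup y_i)$. On a fibre of $\f$, the factor for $i,j$ is either vacuous, or it says that one given coordinate is $1$, or that one of two given coordinates is $1$. So $\f$ has a projective unifier $w$.

Let $\alg A$ be the algebra presented by $\f$. In a subdirectly irreducible quotient $\alg B\oplus\alg S$ of $\alg A$, some generator lies in $S\setminus\{1\}$. If it is some $y_i$, the relations force $z=\one$, and symmetrically. Hence the tuple $u$ with $u_i=t_i(y)\,t_i'(z)$ coincides with $t(y)$ or with $t'(z)$ in each such quotient, and $\chi(u)=1$ in $\alg A$. Thus $u(w)$ is a unifier for $\chi$. Setting $z=\one$ makes $\f$ equal to $1$, so it turns $u(w)$ into $t(y)$. Likewise $y=\one$ turns it into $t'(z)$. So any two unifiers have a common generalization, and the type is unitary or nullary.

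Now let $\vv{WH}\sse\vv V$, and put $\omega=\prod_{i,j\le k}\bigl((x_i\sqcup x_j)\imp(x_j\sqcup x_i)\bigr)$. Its fibre over $b$ is the whole cube if $b=\one$, and $\{\one\}$ otherwise. So $\omega$ has a projective unifier $w$ in $\vv V$. A subdirectly irreducible quotient $\alg B\oplus\alg S$ of $\alg F_{\vv V}(k)/\omega$ has a generator in $S\setminus\{1\}$, and therefore none in $B\setminus\{1\}$. So $\alg F_{\vv V}(k)/\omega$ is a Wajsberg hoop, and $w$ generates a Wajsberg subalgebra of $\alg F_{\vv V}(k)$. Moreover $\vv{WH}\vDash w_i\app x_i$.

Hence, if $t(x_1,\dots,x_k)$ is a unifier for $\chi$ in $\vv{WH}$, then $t(w)$ is a unifier in $\vv V$ that equals $t$ modulo $\vv{WH}$. It follows that a most general unifier in $\vv V$ is also one in $\vv{WH}$. By \cite{Ugolini} some term has no most general unifier in $\vv{WH}$, so the type of $\vv V$ is not unitary.
\end{proof}

\section{Conclusions}

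For varieties of hoops, bounded hoops and HBCK-algebras, the description of the finitely generated projective algebras is now complete. So is the list of those varieties in which all unifiable finitely presented algebras are projective.

We leave two problems open. The first is to decide between unitary and nullary type for the varieties of hoops that contain some $\Lk_p^\infty$ but not all of $\vv{WH}$. The second is to find a common extension of Theorem \ref{div} and Proposition \ref{finite} to varieties of commutative integral residuated lattices that are neither divisible nor locally finite. There the theorem of Blok and Ferreirim, on which our gluing rests, is not available.

\end{document}
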